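\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\jac}{\mathrm{j}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\csim}{\overset{c}{\sim}}
\newcommand{\rsim}{\overset{r}{\sim}}

\title{The Index in the Mather--Yau Theorem\\ as a Function of the Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greuel and Pham proved that in characteristic $p>0$ an isolated hypersurface singularity is determined by its $k$-th Tjurina algebra for $k\ge 2\tau$, and by its $k$-th Milnor algebra for $k\ge 2\mu$. We show that the index really needed is inversely proportional to $p$. Let $k\ge2$. For the Milnor algebra $k\ge\mu/(p-1)$ suffices, and this is optimal for every $p$. For the Tjurina algebra it suffices that its Loewy length be at most $p(k-1)+\ord(f)$, which is again optimal for every $p$. For odd $p$ we go beyond this criterion and prove that $k\ge1+(\tau-1)/(3p-6)$ suffices. In every characteristic, no bound below $\lfloor\tau/(6p)\rfloor$ is possible.
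\end{abstract}

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$, and write $R=K[[x_1,\dots,x_n]]$ and $\m$ for the maximal ideal of $R$. For $f\in\m$ let $\jac(f)$ be the ideal generated by the partial derivatives of $f$. The \emph{$k$-th Tjurina algebra} and the \emph{$k$-th Milnor algebra} of $f$ are
\[
T_k(f)=R/\langle f,\m^k\jac(f)\rangle,\qquad M_k(f)=R/\m^k\jac(f),
\]
and $\tau(f)$, $\mu(f)$ are their dimensions for $k=0$. We view $M_k(f)$ as a $K[[t]]$-algebra through $t\mapsto f$.

We write $f\rsim g$ (\emph{right equivalence}) if $g=\varphi(f)$ for a $K$-algebra automorphism $\varphi$ of $R$, and $f\csim g$ (\emph{contact equivalence}) if this holds up to a unit factor. We say that $T_k(f)$ \emph{determines} $f$ if $f\csim g$ for every $g\in\m$ with $T_k(f)\cong T_k(g)$ as $K$-algebras. Likewise $M_k(f)$ \emph{determines} $f$ if $f\rsim g$ for every $g\in\m$ with $M_k(f)\cong M_k(g)$ as $K[[t]]$-algebras.

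Over $\mathbb C$, an isolated singularity is determined by $T_0(f)$, by the theorem of Mather and Yau \cite{MY82}. This fails in characteristic $p$, where Greuel and Pham found the following substitute.

\begin{theorem}[{\cite[Section 2]{GP17}}]\label{GP}
Let $s=\ord(f)\ge2$, and let $s'$ be the least order of an element of $\jac(f)$.\\
i) If $\m^N\subset\m\langle f\rangle+\m^2\jac(f)$, then $T_k(f)$ determines $f$ for $k\ge2(N-s)$. In particular $k\ge2\tau(f)-2s+4$ suffices.\\
ii) If $\m^N\subset\m^2\jac(f)$, then $M_k(f)$ determines $f$ for $k\ge 2N-s-s'-1$. In particular $k\ge2\mu(f)-s-s'+3$ suffices.
\end{theorem}

A version over real valued fields is given in \cite[Theorem 1.18]{Gr26}. Kerner \cite[Section 7]{Ke22} strengthened Theorem \ref{GP} and extended it to maps. His approach absorbs the quadratic terms of a Taylor expansion in the tangent space to the orbit. Applied to $T_k(f)$, it leads to an index of about $N-s$, whatever the characteristic.

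Here we study how the index depends on $p$. We replace $2(N-s)$ by $1+(N-s-1)/(p-1)$, subject to $k\ge2$, and show that this is attained for every $p$. We also give criteria which apply when $N$ is much larger than $pk$. They lead to the bounds in terms of $\tau$ and $\mu$ stated in the abstract.

The proofs integrate those derivations which preserve the defining ideal of $T_k(f)$ or $M_k(f)$, and conclude by a dense orbit argument in the spirit of Mather's lemma \cite[Lemma 3.1]{Ma69}, as in \cite{MY82}. Truncated exponentials have been used by Kerner \cite{Ke21}, following \cite{BGK}, for finite determinacy in large characteristic. Our main task is to control the terms of degree $\ge p$, and to correct them when necessary. We use two known results.

\begin{theorem}[{\cite[Theorem 3]{BGM12}}; see \cite{Gr26} for arbitrary fields]\label{det}
Let $f\in\m^2$. If $\tau(f)<\infty$ (resp.\ $\mu(f)<\infty$), there is a $B$ such that $f\csim g$ (resp.\ $f\rsim g$) whenever $g-f\in\m^B$.
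\end{theorem}

\begin{theorem}[{Macaulay, Gotzmann; see \cite[Sections 4.2, 4.3]{BH}}]\label{MG}
Let $\fg$ be an ideal of $S=K[x_1,\dots,x_n]$ generated by forms of degree $\ell\ge1$, with $\dim_K(S/\fg)_\ell=r\le\ell$. Then $\dim_K(S/\fg)_i\le r$ for all $i\ge\ell$. If equality holds for $i=\ell+1$, it holds for all $i\ge\ell$.
\end{theorem}

\section{Results}

For a nonzero Artinian quotient $A$ of $R$ and $r\ge0$ put
\[
H_A(i)=\dim_K\m^iA/\m^{i+1}A,\qquad d_r(A)=\min\{i\ge r\mid H_A(i)\le r\}.
\]
Thus $d_0(A)$ is the Loewy length, the least $i$ with $\m^iA=0$.

\begin{theorem}\label{contact}
Let $f,g\in\m$ with $\ord(f)=s\ge2$ and $\tau(f)<\infty$. Let $k\ge2$, put $d_r=d_r(T_k(f))$, and assume one of the conditions
\begin{itemize}
\item[(a)] $d_0\le p(k-1)+s$, that is, $\m^{p(k-1)+s}\subset\langle f,\m^k\jac(f)\rangle$;
\item[(b)] $d_1\le(p-1)(k-1)+2$;
\item[(c)] $p>2$ and $d_0-d_1+d_2\le(p-1)(k-1)+1$.
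\end{itemize}
Then $f\csim g$ if and only if $T_k(f)\cong T_k(g)$ as $K$-algebras.
\end{theorem}

\begin{corollary}\label{contact1}
Let $f$ be as in Theorem \ref{contact} and $k\ge2$. Then $T_k(f)$ determines $f$ in each of the following cases:\\
i) $\m^N\subset\m\langle f\rangle+\m^2\jac(f)$ and $(p-1)(k-1)\ge N-s-1$.\\
ii) $(2p-3)(k-1)\ge\tau(f)-s$.\\
iii) $p>2$ and $(3p-6)(k-1)\ge\tau(f)-1$.
\end{corollary}

\begin{theorem}\label{right}
Let $f,g\in\m$ with $\ord(f)=s\ge2$ and $\mu(f)<\infty$. Let $k\ge2$, put $d_r=d_r(M_k(f))$, and assume one of the conditions
\begin{itemize}
\item[(a)] $d_0\le p(k-1)+s$, that is, $\m^{p(k-1)+s}\subset\m^k\jac(f)$;
\item[(b)] $d_1\le(p-1)(k-1)+2$ and $d_0\le pk$.
\end{itemize}
Then $f\rsim g$ if and only if $M_k(f)\cong M_k(g)$ as $K[[t]]$-algebras.
\end{theorem}

\begin{corollary}\label{right1}
Let $f$ be as in Theorem \ref{right} and $k\ge2$. Then $M_k(f)$ determines $f$ in each of the following cases:\\
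i) $\m^N\subset\m^2\jac(f)$ and $(p-1)(k-1)\ge N-s-1$.\\
ii) $(p-1)k\ge\mu(f)$.
\end{corollary}

The next theorem gives lower bounds, valid for every prime $p$.

\begin{theorem}\label{sharp}
i) Let $\mu\ge p$ with $p\nmid\mu+1$, and let $f=x^p+x^{\mu+1}$, so that $\mu(f)=\mu$. Then $M_k(f)$ determines $f$ if and only if $(p-1)k\ge\mu$.\\
ii) Let $l\ge1$ and $f=z^p+zy^{(p-1)l+1}$. Then $T_k(f)$ determines $f$ if and only if $k\ge l+1$, and this is the range given by Corollary \ref{contact1} i). If $l\ge p-1$, then $d_0(T_l(f))\le p(l-1)+s+1$. Hence the bound in Theorem \ref{contact} (a) cannot be raised by one.\\
iii) For each $k\ge1$ there is an $f\in K[[y,z]]$ with $\tau(f)\le6p(k+1)$ which is not determined by $T_k(f)$.
\end{theorem}

A slightly stronger form of (a) makes the assumption on $K$ unnecessary.

\begin{proposition}\label{anyfield}
Over an arbitrary field of characteristic $p$, the conclusions of Theorems \ref{contact} and \ref{right} hold if $k\ge2$ and $\m^{p(k-1)+s}$ is contained in $\m\langle f\rangle+\m^{k+1}\jac(f)$, resp.\ in $\m^{k+1}\jac(f)$. With $N$ as in the corollaries, this is so if $(p-1)(k-1)\ge N-s$.
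\end{proposition}

\begin{remark}
(1) For $\tau\ge2$ let $k_p(\tau)$ be the least $k_0\ge2$ such that $T_k(f)$ determines $f$ for all $k\ge k_0$ and all $f\in\m^2$ with $\tau(f)\le\tau$, in any number of variables. For odd $p$ we obtain
\[
\Big\lfloor\frac{\tau}{6p}\Big\rfloor\ \le\ k_p(\tau)\ \le\ 1+\Big\lceil\frac{\tau-1}{3p-6}\Big\rceil .
\]
Together with Corollary \ref{contact1} ii) for $p=2$, this shows that $k_p(\tau)$ has order of magnitude $1+\tau/p$, uniformly in $p$ and $\tau$. We do not determine the exact coefficient of $\tau$. For large $p$ a factor of about $2$ remains open.

\noindent(2) By Lemma \ref{numerics} below, Theorem \ref{contact} (b) applies as soon as $d_1(T_0(f))\le(p-2)(k-1)+1$. This puts no restriction on $\tau(f)$ or $N$. For instance, for odd $p$ the algebra $T_2$ determines $z^2y+y^m$ for all $m\ge3$. There is no such bound in terms of $d_2(T_0(f))$ alone: for $p\ge7$ the curves constructed for Theorem \ref{sharp} iii) all have $d_2(T_0(f))=2$.

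\noindent(3) The curves in Theorem \ref{sharp} ii) extend the example $y^2+x^3y$ in characteristic $2$ from \cite{GP17}. Series in one variable, as in i), were classified by Nguyen \cite{Ng12}; see also \cite[Section 4.1]{Ke22}.
\end{remark}

\section{Proofs}

We treat the contact case and the right case together. Fix $k\ge2$ and put $\kappa=k-1$. Let $I(h)=\langle h,\m^k\jac(h)\rangle$ in the contact case and $I(h)=\m^k\jac(h)$ in the right case. The chain rule gives $\varphi(\jac(h))=\jac(\varphi(h))$ for every automorphism $\varphi$, and in the contact case $I(uh)=I(h)$ for units $u$. So equivalent series have isomorphic algebras, and only the converse needs a proof.

Put $I=I(f)\subset\m^s$ and
\begin{align*}
V&=\{h\in I\mid\m^k\jac(h)\subset I\},\\
X&=f+V=\{F\in f+I\mid \m^k\jac(F)\subset I\},\\
L&=\{\xi\in\m^k\mathrm{Der}_K(R)\mid\xi(I)\subset I\}.
\end{align*}
The set $V$ is an ideal containing a power of $\m$. In the contact case $X=V$.

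An isomorphism between the algebras of $f$ and $g$ lifts to an automorphism of $R$, over any field \cite[Lemma 1.23]{GLS07}. After applying it to $g$ we have
\begin{equation}\label{reduce}
I(g)=I\quad\text{and}\quad g\in X.
\end{equation}
In the right case, $g-f\in I$ follows from $K[[t]]$-linearity.

\begin{lemma}\label{tangent}
Let $F\in X$ with $I(F)=I$. Every $h\in V$ can be written as $h=aF+\xi F$ with $\xi\in L$ and $a\in R$, where $a=0$ in the right case.
\end{lemma}

\begin{proof}
As $h\in I(F)$, there is such an expression with $\xi\in\m^k\mathrm{Der}_K(R)$. Then $\xi F=h-aF\in V$, and
\[
\xi(\partial_\nu F)=\partial_\nu(\xi F)-[\partial_\nu,\xi]F\in\jac(\xi F)+\jac(F).
\]
Hence $\m^k\xi(\partial_\nu F)\subset I$. Since also $\xi(\m^k)\subset\m^k$ and $\xi F\in I$, we get $\xi(I)\subset I$.
\end{proof}

Let $\xi\in L$, and note that $\xi(\m^i)\subset\m^{i+\kappa}$. By a \emph{flow} of $\xi$ we mean a continuous $K$-algebra homomorphism $\Phi=\sum_j\theta^j\Phi_j:R\to R[[\theta]]$ given in some coordinates by
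\[
\Phi(x_\nu)=\sum_{j<p}\frac{\theta^j}{j!}\,\xi^j(x_\nu)+\sum_{j\ge p}\theta^jc_{\nu j},\qquad c_{\nu j}\in\m^{1+j\kappa}.
\]
It is \emph{truncated} if all $c_{\nu j}$ vanish. Every flow satisfies
\begin{equation}\label{flow}
\Phi_j=\xi^j/j!\quad(j<p),\qquad\Phi_j(\m^i)\subset\m^{i+j\kappa}\quad(i,j\ge0).
\end{equation}
Indeed, by the Leibniz rule $\sum_{j<p}\theta^j\xi^j/j!$ is a homomorphism to $R[\theta]/\langle\theta^p\rangle$, and it agrees with $\Phi$ on the coordinates. The second assertion holds for the coordinates, hence for all monomials.

Call the flow \emph{admissible} if $\Phi_j(I)\subset I$ and $\Phi_j(f)\in I$ for all $j\ge p$. For $1\le j<p$ these inclusions always hold, because $\xi(I)\subset I$ and $\xi f\in I$.

\begin{lemma}\label{dense}
If every $\xi\in L$ has an admissible flow, then $R/I$ determines $f$.
\end{lemma}

\begin{proof}
Let $g$ satisfy \eqref{reduce}. Choose $B$ such that $\m^B\subset V$ and Theorem \ref{det} holds with this $B$ for both $f$ and $g$. Choose $\xi_1,\dots,\xi_m\in L$ spanning $L$ over $K$ modulo $\m^B\mathrm{Der}_K(R)$, and an admissible flow of each.

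By \eqref{flow} we may substitute $\theta=\theta_i\in K$ in the $i$-th flow. The result is an automorphism $\varphi_{i,\theta_i}$ of $R$, which modulo $\m^B$ depends polynomially on $\theta_i$. It maps $I$ into $I$ and $f$ into $f+I$, hence $X$ into $X$. For $F\in\{f,g\}$ we thus obtain a morphism
\[
\Psi_F:U\times K^m\to X/\m^B,\qquad(u,\theta_1,\dots,\theta_m)\mapsto u\cdot\varphi_{1,\theta_1}\circ\dots\circ\varphi_{m,\theta_m}(F),
\]
where $U=(R/\m^B)^*$ in the contact case and $U=\{1\}$ in the right case. The target is an affine space with tangent space $V/\m^B$. The differential of $\Psi_F$ at $(1,0)$ is $(a,\theta)\mapsto aF+\sum\theta_i\xi_iF$, and this is surjective by Lemma \ref{tangent}. So $\Psi_F$ is smooth at $(1,0)$, and its image contains a nonempty open set.

The images of $\Psi_f$ and $\Psi_g$ therefore meet. By the choice of $B$, the series $f$ and $g$ are equivalent.
\end{proof}

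\begin{proof}[Proof of Theorem \ref{contact}]
By Lemma \ref{dense} it is enough to find an admissible flow for a given $\xi\in L$. Under (a) any flow is admissible, since $\Phi_j(\m^s)\subset\m^{p\kappa+s}\subset I$ for $j\ge p$.

Assume now that (a) fails. Put $r=1$ in case (b) and $r=2$ in case (c), and
\[
\ell=d_r,\qquad D=d_{r-1},\qquad c=d_0-p\kappa-2\ge1.
\]
In both cases the hypothesis reads $d_0-D+\ell+r\le(p-1)\kappa+3$. Since $d_0\ge D$ and $\kappa\ge1$, it implies
\begin{equation}\label{ineq}
\ell+r\le p\kappa+2,\qquad D-\ell+1\ge c+\kappa+r.
\end{equation}
In particular $D\ge\ell+2$. By Theorem \ref{MG} and the definition of $D$, we have $H_{R/I}(i)=r$ for $\ell\le i<D$.

\smallskip\noindent
\emph{Step 1: a curve of multiplicity $r$ approximating $I$.} Let $G$ be the associated graded ring of $R/I$, a quotient of the polynomial ring $S$. Let $\fg\subset S$ be generated by the forms of degree $\ell$ which vanish in $G$. By Theorem \ref{MG}, $\dim(S/\fg)_i=r$ for all $i\ge\ell$. So $\fg$ defines a subscheme $Z\subset\mathbb P^{n-1}$ of length $r$. As $r\le2$, the restriction $(S/\fg)_i\to H^0(\mathcal O_Z(i))$ is surjective for $i\ge \ell$, hence bijective.

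Choose a linear form $y$ without zeros on $Z$. If $r=2$, choose also a linear form $z$ such that $1,z/y$ is a basis of $H^0(\mathcal O_Z)$. If $r=1$, all terms involving $z$ or $Q$ below are to be omitted. Complete these forms to coordinates by $x_1,\dots,x_{n-r}$. The elements $y^i,y^{i-1}z$ span $G_i$ for $i\ge\ell$, and are a basis of $G_i$ for $\ell\le i<D$. Consequently
\begin{equation}\label{span}
\m^\ell\subset I+y^\ell K[[y]]+y^{\ell-1}zK[[y]].
\end{equation}

Apply \eqref{span} to $y^{\ell-1}x_\nu$. After subtracting an element of $yK[[y]]+zK[[y]]$ from $x_\nu$, we get $y^{\ell-1}x_\nu\in I$. If $r=2$, apply \eqref{span} also to $y^{\ell-2}z^2$ and complete the square, using $p>2$. After adding an element of $yK[[y]]$ to $z$, we get $y^{\ell-2}Q\in I$, where $Q=z^2-\delta$ and $\delta\in y^2K[[y]]$. These changes preserve the statements on $G_i$ and \eqref{span}. For $\fb=\langle x_1,\dots,x_{n-r},Q\rangle$ we now have
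\begin{equation}\label{kill}
y^{\ell-1}\fb\subset I\qquad\text{and, by \eqref{span},}\qquad\m^\ell\fb\subset I.
\end{equation}

Division by the generators of $\fb$ gives $R=\fb\oplus K[[y]]\oplus zK[[y]]$ and
\[
\fb\cap\m^i=\sum_\nu x_\nu\m^{i-1}+Q\,\m^{i-2},
\]
where $\m^j=R$ for $j\le0$. Write $\bar h$ for the component of $h$ in $K[[y]]\oplus zK[[y]]$. Then $\ord(\bar h)\ge\ord(h)$. We claim that
\begin{equation}\label{flat}
h\in\m,\quad y^{\ell-1}h\in I\quad\Longrightarrow\quad\ord(\bar h)\ge c+\kappa+r.
\end{equation}
Indeed, $y^{\ell-1}\bar h\in I$ by \eqref{kill}. If this element is nonzero, its initial form is a relation between $y^i$ and $y^{i-1}z$ in $G_i$ for some $i\ge\ell$. This forces $i\ge D$, and \eqref{ineq} gives the claim.

\smallskip\noindent
\emph{Step 2: a filtration shifted by $\xi$.} For $i\ge1$ put
\[
\fa_i=(\fb\cap\m^i)+\m^{i+c}=\{h\in\m^i\mid\ord(\bar h)\ge i+c\}.
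\]
Then $\m^j\fa_i\subset\fa_{i+j}$, and
\begin{equation}\label{sandwich}
\fa_{2+p\kappa}\subset I\subset\fa_2.
\end{equation}
The first inclusion follows from \eqref{ineq}, \eqref{kill} and $2+p\kappa+c=d_0$. The second follows from \eqref{flat}.

For $b\in\fb$, apply $\xi$ to $y^{\ell-1}b\in I$. As $\xi(y^{\ell-1})b\in\m^\ell\fb\subset I$, we get $y^{\ell-1}\xi b\in I$. Now \eqref{flat} gives $\xi x_\nu\in\fa_{1+\kappa}$ and $\xi Q\in\fa_{2+\kappa}$. By the Leibniz rule, $\xi(\fa_i)\subset\fa_{i+\kappa}$ for all $i\ge1$.

It now suffices to find a flow of $\xi$ such that
\begin{equation}\label{goal}
\Phi_j(x_\nu)\in\fa_{1+j\kappa},\qquad\Phi_j(Q)\in\fa_{2+j\kappa}\qquad\text{for all $j$ and all $\nu\le n-r$}.
\end{equation}
For then multiplicativity and \eqref{flow} give $\Phi_j(\fa_2)\subset\fa_{2+j\kappa}$. By \eqref{sandwich},
\begin{equation}\label{done}
\Phi_j(\fa_2)\subset I\qquad(j\ge p),
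\end{equation}
and the flow is admissible since $f\in I\subset\fa_2$.

Every flow satisfies \eqref{goal} for $j<p$. We set $\Phi_j(x_\nu)=\Phi_j(y)=0$ for $j\ge p$. If $r=1$, the proof is complete.

\smallskip\noindent
\emph{Step 3: correcting $\Phi(z)$ when $r=2$.} It remains to choose $z_j=\Phi_j(z)$ for $j\ge p$. Put $c'=\min\{c,\ord(\delta)-2\}$, where $\ord(0)=\infty$, and
\[
\fc_i=\langle x_1,\dots,x_{n-2},z\rangle\,\m^{i-1}+\m^{i+c'}.
\]
Since $z^2-Q\in\m^{2+c'}$, we have $\fa_i\subset\fc_i$ and $\fc_i\fc_j\subset\fb+\m^{i+j+c'}$.

Write $\overline{\xi z}=\alpha_0+\beta_0z$ and $\overline{\xi y}=\alpha_1+\beta_1z$ with coefficients in $K[[y]]$. Both $\beta_0$ and $\beta_1$ have order $\ge\kappa$. The coefficient of $z$ in $\overline{\xi Q}$ is $2\alpha_0-\delta'\beta_1$, and it has order $\ge k+c$ because $\xi Q\in\fa_{2+\kappa}$. As $\ord(\delta'\beta_1)\ge k+c'$, we obtain $\ord(\alpha_0)\ge k+c'$. Hence $\xi z\in\fc_k$. Since also $\xi x_\nu\in\fc_k$, we get $\xi(\fc_i)\subset\fc_{i+\kappa}$. In particular $z_j\in\fc_{1+j\kappa}$ for $j<p$.

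Let $j\ge p$, and suppose that $z_i\in\fc_{1+i\kappa}$ has been chosen for all $i<j$. Then
\[
\Phi_j(Q)=2zz_j+\rho,\qquad\rho=\sum_{0<i<j}z_iz_{j-i}-\Phi_j(\delta).
\]
Here $\rho\in\m^{2+j\kappa}$, and $\bar\rho=\alpha+\beta z$ has order $\ge2+j\kappa+c'$. If $c'=c$, then $\rho\in\fa_{2+j\kappa}$ and we take $z_j=0$. Otherwise $\ord(\delta)=2+c'$, so $\alpha/\delta$ is a power series of order $\ge j\kappa$. We then take
\[
z_j=-\tfrac12\,(\beta+z\alpha/\delta)\in\fc_{1+j\kappa},
\]
which gives $\Phi_j(Q)\in\fb\cap\m^{2+j\kappa}$. By induction on $j$ we obtain a flow satisfying \eqref{goal}.
\end{proof}

\begin{lemma}\label{numerics}
Let $J=\langle f,\jac(f)\rangle$ in the contact case and $J=\jac(f)$ in the right case. Put $\sigma=\dim_KR/J$ and $d_r=d_r(R/I)$. Then $d_r\le d_r(R/J)+k$, and
\[
d_0\le\sigma+k,\qquad d_0+d_1\le\sigma+2k+1,\qquad d_0+d_1+d_2\le\sigma+3k+3.
\]
\end{lemma}

\begin{proof}
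Let $\ell=d_r(R/J)$, and let $\fg$ be generated by the initial forms of degree $\ell$ of elements of $J$. Since $\m^kJ\subset I$, the space $\fg_{\ell+k}$ vanishes in the associated graded ring of $R/I$. Theorem \ref{MG} gives $H_{R/I}(\ell+k)\le r$, so $d_r\le\ell+k$. The other inequalities follow from
\[
\sigma=\sum_{r\ge0}\#\{i\mid H_{R/J}(i)>r\}\ \ge\ \sum_{r\ge0}\big(d_r(R/J)-r\big),
\]
in which all summands are nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{contact1}]
i) We have $\m^{N+k-2}\subset I$ and $N+k-2\le p\kappa+s$, so (a) holds.

ii) If (a) and (b) both fail, then $d_0+d_1\ge(2p-1)\kappa+s+4$. Lemma \ref{numerics} gives $\tau(f)\ge(2p-3)\kappa+s+1$, contrary to the assumption.

iii) If (b) and (c) both fail, then
\[
d_0+d_1+d_2=(d_0-d_1+d_2)+2d_1\ge3(p-1)\kappa+8.
\]
Lemma \ref{numerics} gives $\tau(f)\ge(3p-6)\kappa+2$, again a contradiction.
\end{proof}

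\begin{proof}[Proof of Theorem \ref{right}]
Under (a) every flow is admissible, as before. Assume that (b) holds and (a) fails. Steps 1 and 2 above, with $r=1$, apply to $I=\m^k\jac(f)$ and give a flow satisfying \eqref{done}. As $I\subset\fa_2$, it remains to show that $\Phi_j(f)\in I$ for $j\ge p$.

We have $p\kappa\ge k$, and $p\kappa\ge\ell-1$ by \eqref{ineq}. So $I$ contains $y^{p\kappa}\partial_yf$ and $y^{p\kappa}\fb$. Hence it contains $y^{p\kappa}\bar f\,'$, where $\bar f=f(0,\dots,0,y)$. On the other hand $y^{d_0-1}\notin I$, since this element spans $G_{d_0-1}\ne0$. Therefore $\ord(\bar f\,')\ge d_0-p\kappa=c+2$.

It follows that $f=f_1+f_2$ with $f_1\in y^pK[[y^p]]$ and $f_2\in\fa_2$. For $j\ge p$ we have $\Phi_j(f_2)\in I$ by \eqref{done}, and $\Phi_j(f_1)\in\m^{p+p\kappa}=\m^{pk}\subset I$ by \eqref{flow}. Lemma \ref{dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{right1}]
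Case i) implies (a), as for Corollary \ref{contact1}. In case ii), Lemma \ref{numerics} gives $d_0\le pk$ and $d_0+d_1\le(p+1)k+1$. If (a) fails, then $d_0\ge p\kappa+3$. Hence $d_1\le\kappa+p-1\le(p-1)\kappa+2$, and (b) holds.
\end{proof}

\begin{lemma}\label{one}
Let $l\ge1$, and let $q$ be prime to $p$ with $(p-1)l<q-1\le(p-1)(l+1)$. For $\gamma\in K\setminus\{0,-1\}$ put
\[
\lambda=y^p+y^q,\qquad\eta=\lambda+\gamma y^{q+l-1}.
\]
Then $\lambda'$ and $\eta'$ have order $q-1$, and there is no $\psi\in K[[y]]$ of order $1$ with $\lambda(\psi)\equiv\eta\pmod{y^{q+l}}$.
\end{lemma}

\begin{proof}
The first assertion is clear. Note that $q>p$ and $pl<q+l-1<p(l+1)$. Suppose that $\psi$ exists. Then $\psi\ne y$, and comparing the coefficients of $y^p$ shows that $j=\ord(\psi-y)\ge2$. The two summands in
\[
\lambda(\psi)-\lambda=(\psi-y)^p+(\psi^q-y^q)
\]
have orders $pj$ and $q+j-1$. If $j\le l$, then $pj<q+j-1$, and the sum has order $pj<q+l-1$. If $j>l$, both orders exceed $q+l-1$. So the sum never has order $q+l-1$, a contradiction.
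\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
i) The inequality $(p-1)k\ge\mu$ forces $k\ge2$, so it is sufficient by Corollary \ref{right1}. For the converse, apply Lemma \ref{one} with $q=\mu+1$ and $l=\lceil\mu/(p-1)\rceil-1$. The series $f=\lambda(x)$ and $g=\eta(x)$ are not right equivalent. But $\jac(f)=\jac(g)$ and $g-f\in\m^l\jac(f)$, so $M_k(f)=M_k(g)$ as $K[[t]]$-algebras for all $k\le l$.

\smallskip
ii) Put $m=(p-1)l+1$ and $g=f+y^{m+l}=z^p+zy^m+y^{pl+1}$. Then $\jac(f)=\jac(g)=\langle y^m,mzy^{m-1}\rangle$ and $g-f\in\m^l\jac(f)$. So $T_k(f)=T_k(g)$ for $k\le l$. For the weights $p$ on $y$ and $pl+1$ on $z$, the initial form of $g$ is the irreducible polynomial $z^p+y^{pl+1}$. Thus $g$ is irreducible. Since $f$ is reducible, the two are not contact equivalent.

Here $s=p$ and $\m^p\subset y\m^{p-1}+\langle f\rangle$. Iterating this inclusion gives
\[
\m^{m+i}\subset y^m\m^i+\m\langle f\rangle\subset\m^i\jac(f)+\m\langle f\rangle\qquad(i\ge p-1).
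\]
With $i=p$ we see that Corollary \ref{contact1} i) applies with $N=m+p$. As $N-s-1=(p-1)l$, it covers all $k\ge l+1$. With $i=l\ge p-1$ we get $d_0(T_l(f))\le pl+1=p(l-1)+s+1$.

\smallskip
iii) For $p\le5$ take the curve from ii) with $l=k$. Its Tjurina ideal contains $z^p$ and $y^m$, so $\tau(f)\le pm\le6p(k+1)$.

Let $p\ge7$. Choose $q\in\{(p-1)k+3,\,(p-1)k+5\}$ prime to $p$, and take $\lambda,\eta$ as in Lemma \ref{one} with $l=k$. Put $w=p(k+1)$ and
\[
f=z^3-y^{2w}z+y^{3w}\lambda(y),\qquad g=z^3-y^{2w}z+y^{3w}\eta(y).
\]
Since $p\mid w$, we have $\jac(f)=\jac(g)=\langle3z^2-y^{2w},\,y^{3w+q-1}\rangle$. Moreover $g-f\in\m^k\jac(f)$, so $T_k(f)=T_k(g)$. By Hensel's lemma,
\[
f=\prod_{i=1}^3(z-y^wa_i),\qquad g=\prod_{i=1}^3(z-y^wb_i),
\]
where $a_i,b_i\in K[[y]]$ are the roots of $T^3-T+\lambda$ and of $T^3-T+\eta$. The $a_i(0)$ are distinct, so $\tau(f)\le\dim_KR/\langle f,\partial_zf\rangle=6w$.

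Suppose that $f(Y,Z)=ug$ for a unit $u$ and coordinates $Y,Z\in K[[y,z]]$. Comparing cubic terms shows that the linear part of $Z$ is a multiple of $z$. So $\psi=Y(y,0)$ has order $1$. By unique factorization, after renumbering, $Z-Y^wa_i(Y)$ vanishes for $z=y^wb_i$. With $A=Z(y,0)$ and $C=(\partial_zZ)(y,0)$ this gives
\[
A+Cy^wb_i\equiv\psi^wa_i(\psi)\pmod{y^{2w-1}},\qquad i=1,2,3.
\]
Adding the three congruences yields $3A\equiv0$. Hence $a_i(\psi)\equiv\beta b_i\pmod{y^{w-1}}$, where $\beta=Cy^w/\psi^w$. The second and third elementary symmetric functions now give $\beta^2\equiv1$ and $\lambda(\psi)\equiv\beta^3\eta$. So $\beta\equiv\pm1$, and since $p$ and $q$ are odd,
\[
\lambda(\pm\psi)\equiv\eta\pmod{y^{w-1}}.
\]
As $w-1\ge pk+5\ge q+k$, this contradicts Lemma \ref{one}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anyfield}]
The hypothesis says that $\m^{p\kappa+s}\subset\m I$. The reduction \eqref{reduce}, Lemma \ref{tangent} and \eqref{flow} are valid over any field, and all flows are admissible. In the contact case $g\in uf+\m^k\jac(f)$, where $u$ is a unit because $I(g)=I\not\subset\m^{s+1}$. So in both cases we may assume $g-f\in\m^k\jac(f)$.

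Let $F\in X$ be equivalent to $f$, with $I(F)=I$ and $g-F\in\m^i+\m I$ for some $i>s$. Initially $F=f$ and $i=s+1$. Write $g-F=aF+\xi F$ as in Lemma \ref{tangent}. Comparing orders gives $a\in\m$. Let $\varphi$ be the truncated flow of $\xi$ evaluated at $\theta=1$. It preserves $I$ and $X$. We have $\xi^jF\in\m^{i+1}+\m I$ for $j\ge2$, and $\Phi_j(F)\in\m I$ for $j\ge p$. Therefore $g-\varphi(F)\in\m^{i+1}+\m I$.

After finitely many such steps, $g-F\in\m I$. Then $F$ and $g$ satisfy \eqref{reduce} with $k+1$ in place of $k$, and the hypothesis persists for $k+1$. By induction, for every $k'\ge k$ there are series equivalent to $f$ and to $g$ whose difference lies in $\m^{k'}$. Theorem \ref{det} shows that $f$ and $g$ are equivalent. The last assertion follows from $\m^{N+\kappa}\subset\m I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} A. F. Boix, G.-M. Greuel, and D. Kerner, \textit{Pairs of Lie-type and large orbits of group actions on filtered modules}, arXiv:1808.06185.

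\bibitem{BGM12} Y. Boubakri, G.-M. Greuel, and T. Markwig, \textit{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. {\bf 25} (2012), 61--85.

\bibitem{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{Gr26} G.-M. Greuel, \textit{Singularities in any characteristic}, arXiv:2602.02042.

\bibitem{GLS07} G.-M. Greuel, C. Lossen, and E. Shustin, \textit{Introduction to singularities and deformations}, Springer, Berlin, 2007.

\bibitem{GP17} G.-M. Greuel and T. H. Pham, \textit{Mather--Yau theorem in positive characteristic}, J. Algebraic Geom. {\bf 26} (2017), 347--355.

\bibitem{Ke21} D. Kerner, \textit{Orbits of the left-right equivalence of maps in arbitrary characteristic}, arXiv:2111.02715.

\bibitem{Ke22} D. Kerner, \textit{Unfoldings of maps, the first results on stable maps, and results of Mather--Yau/Gaffney--Hauser type in arbitrary characteristic}, arXiv:2209.05071.

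\bibitem{Ma69} J. N. Mather, \textit{Stability of $C^\infty$ mappings, IV}, Publ. Math. IH\'ES {\bf 37} (1969), 223--248.

\bibitem{MY82} J. N. Mather and S. S.-T. Yau, \textit{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. {\bf 69} (1982), 243--251.

\bibitem{Ng12} H. D. Nguyen, \textit{The right classification of univariate power series in positive characteristic}, arXiv:1210.2868.

\end{thebibliography}
\end{document}
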